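\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ups}{\Upsilon^{+}_{f,g}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the $2/3$-convergence rate\\ for the Poisson bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Buhovsky's theorem that a uniform perturbation of
size $\eps$ lowers the maximum of a Poisson bracket by at most
$O(\eps^{2/3})$. As in the original proof, the only deep input is the
energy--capacity inequality. We apply it in $M\times\R^2$, to the product of
a ball and a rectangle, and get an explicit inequality from which the theorem
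follows by Taylor's formula. The constant improves from $6$ to $5$, and the
assumption on critical points is no longer needed.
\end{abstract}

\noindent\textit{Keywords:} Poisson bracket, $C^0$-rigidity, displacement
energy, Hamiltonian flow, suspension.

\section{Introduction and Main Results}

\subsection{The rate of semi-continuity of the Poisson bracket.}

This note concerns the behavior of the Poisson bracket under perturbations
that are small in the uniform norm $\|\cdot\|$. Let $(M,\omega)$ be a
symplectic manifold, open or closed. For $g\in C^\infty(M)$ define $X_g$ by
$\omega(X_g,\cdot)=dg$, write $\phi_g^t$ for its flow, and put
$\{f,g\}=df(X_g)$. A $C^0$-small change of $f$ and $g$ can make the maximum
of $\{f,g\}$ much larger, but it cannot make it much smaller. This kind of
rigidity was discovered by F.~Cardin and C.~Viterbo \cite{CV}. After further
work in \cite{EPZ} and \cite{Za}, M.~Entov and L.~Polterovich \cite{EP1}
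proved that $\max\{f,g\}$ is lower semi-continuous on pairs of compactly
supported functions. L.~Buhovsky \cite{B} then found the modulus of
semi-continuity, which is measured by the following quantity.

\begin{defn}
Fix $f,g\in C^\infty(M)$ and $\eps>0$. A pair $F,G\in C^\infty(M)$ is
\emph{$\eps$-admissible} if $\|F-f\|\le\eps$, $\|G-g\|\le\eps$, and the flow
of $G$ is complete. Put
\[
\Ups(\eps)=\sup_M\{f,g\}-\inf_{F,G}\,\sup_M\{F,G\},
\]
where the infimum runs over the $\eps$-admissible pairs.
\end{defn}

No assumption is made on supports, or on the flows of $f$, $g$ and $F$.
Throughout we write
\[
h=\{f,g\},\qquad \Phi=-\{\{h,f\},f\}-\{\{h,g\},g\}.
\]

\begin{theorem}\label{T:main}
Let $(M,\omega)$ be any symplectic manifold and let $f,g\in C^\infty(M)$.
If $h$ attains its maximum at $x\in M$, then $\Phi(x)\ge0$ and
\[
\limsup_{\eps\to0}\frac{\Ups(\eps)}{\eps^{2/3}}\le 5\,\Phi(x)^{1/3}.
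\]
\end{theorem}

This contains the main theorem of \cite{B} (Theorem 1.1.4 there), which has
the constant $6$ and assumes that $df$ and $dg$ do not vanish at $x$.

By a \emph{ball of capacity $c$} in a symplectic manifold we mean the image,
under a symplectic embedding, of a closed Euclidean ball of the same
dimension and of radius $\sqrt{c/\pi}$. Like \cite{B}, we rely on the
energy--capacity inequality of F.~Lalonde and D.~McDuff: the displacement
energy of such a ball is at least $c/2$. A Hamiltonian bounded by $\eps$ in
absolute value generates in time $T$ a map of Hofer norm at most $2\eps T$,
so the inequality has the following form.

\begin{theorem}[{\cite[Theorem 1.1(ii)]{LM}}]\label{T:LM}
Let $N$ be any symplectic manifold, and let $H:N\times[0,T]\to\R$ be a
compactly supported smooth Hamiltonian with $|H|\le\eps$. Then every ball of
capacity greater than $4\eps T$ in $N$ meets its image under the time-$T$ map
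of $H$.
\end{theorem}

We deduce Theorem \ref{T:main} from an inequality that involves neither
limits nor a maximum point.

\begin{prop}\label{P:key}
Let $f,g\in C^\infty(M)$ and $\eps,r>0$, and let $B\subset M$ be a ball of
capacity greater than $4\eps r$. Suppose that the flows of $f$ and $g$ exist
long enough to define
\[
K=\bigl\{\phi_g^t\phi_f^s(y)\ \big|\ y\in B,\ |s|\le r,\ 0\le t\le r\bigr\}.
\]
Then every $\eps$-admissible pair satisfies
\[
\sup_M\{F,G\}\ \ge\ \min_K\{f,g\}-\frac{4\eps}{r}.
\]
\end{prop}

Taking $K$ inside a small neighborhood of an arbitrary point and letting
$\eps\to0$, one recovers the lower semi-continuity of $\sup\{f,g\}$. Taking
$r$ of order $\eps^{1/3}$, one gets Theorem \ref{T:main}.

We know of two earlier proofs of the $2/3$-rate. The closest to ours is
Buhovsky's, and we take from it the idea of comparing the growth of $f$ along
the flows of $g$ and $G$ by a displacement argument. (For a recent use of
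this idea in contact geometry, see \cite{Zh}.) In \cite{B} the set to be
displaced is the part of a Riemannian ball lying between two close level sets
of $f$. Most of the work there comes from this choice. One has to estimate
the displacement energy of a thin curved slab asymptotically, which requires
$df\ne0$ at $x$, then carry several Riemannian seminorms through the
estimates, and finally optimize over the metric, in two separate cases. The
other proof is due to Entov and Polterovich \cite[\S3.2]{EP2}. It uses
McDuff's theorem on length-minimizing paths in Hofer's geometry and a long
expansion of a commutator of flows. It treats compactly supported functions,
and gives the bound with $\|\Phi\|$ in place of $\Phi(x)$.

Our simplification is to work in $M\times\R^2$, with coordinates $(s,p)$ on
the plane. There the function $f+p$ has no critical points, and it is
straightened by an explicit symplectic map. The slab is replaced by an exact
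symplectic copy of $B\times\text{(rectangle)}$, whose size is evident, and
none of the steps listed above is needed. The straightening map is the
familiar suspension of a Hamiltonian flow, compare \cite[\S1]{LM}. An extra
two-dimensional factor is also used in \cite{BEP}, to handle chords of
time-dependent Hamiltonians.

\subsection{Higher multiplicities and sharpness.}

The two companions of Theorem \ref{T:main} in \cite{B} also have short
proofs. Neither is used in the proof of Theorem \ref{T:main}. The first is
\cite[Theorem 1.4.1]{B}, again without the assumption on $df$ and $dg$.

\begin{theorem}\label{T:higher}
Suppose that $h$ attains its maximum at $x$, and that its derivatives of
orders $1,\dots,2l-1$ vanish there. Put
$\mathcal D k=\{\{k,f\},f\}+\{\{k,g\},g\}$ and
$a=-\mathcal D^l h(x)/(2l)!$. Then $a\ge0$ and
\[
\limsup_{\eps\to0}\frac{\Ups(\eps)}{\eps^{2l/(2l+1)}}\le 9\,a^{1/(2l+1)}.
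\]
\end{theorem}

The second shows that Theorem \ref{T:main} is sharp up to the constant. It is
proved in \cite[Theorem 1.1.6]{B} for a non-degenerate maximum.

\begin{theorem}\label{T:sharp}
Let $U$ be a relatively compact open neighborhood of $x$ such that $h<h(x)$
on $\overline U\setminus\{x\}$. Then for all small $\eps>0$ there are
$F,G\in C^\infty(M)$, equal to $f,g$ outside a fixed compact subset of $U$,
with $\|F-f\|,\|G-g\|\le\eps$ and
\[
\{F,G\}\le h(x)-\tfrac13\,\Phi(x)^{1/3}\eps^{2/3}\quad\text{on }U.
\]
\end{theorem}

\section{Proofs of Theorems}

\begin{proof}[Proof of Proposition \ref{P:key}]
The plan is to find a trajectory of $g$ and a trajectory of $G$ that start at
nearly the same value of $f$ and arrive, after time $r$, at the same point.

Fix $\alpha>2\eps$, put $R=[-r,r]\times[0,\alpha]$, and equip $M\times\R^2$
with the form $\omega+ds\wedge dp$. The map
\[
\iota(y,s,p)=\bigl(\phi_f^s(y),\,s,\,p-f(y)\bigr)
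\]
is defined near $B\times R$ and is injective. It is symplectic, because
\[
\iota^*(\omega+ds\wedge dp)=(\omega+ds\wedge df)+ds\wedge(dp-df)
=\omega+ds\wedge dp .
\]
Let $W=\iota(B\times R)$. Since $f$ is constant along its own flow,
\begin{equation}\label{e:W}
z\in\phi_f^s(B)\quad\text{and}\quad 0\le f(z)+p\le\alpha
\qquad\text{for all }(z,s,p)\in W.
\end{equation}
Choose $c>4\eps r$ smaller than both the capacity of $B$ and the area
$2\alpha r$ of $R$. With $\dim M=2n$, the Euclidean ball of capacity $c$ in
$\R^{2n+2}$ lies in the product of the ball of capacity $c$ in $\R^{2n}$ and
the disc of area $c$. This disc has an area-preserving embedding into $R$.
Hence $B\times R$, and so also $W$, contains a ball of capacity $c$.

For $(z,s,p)\in W$ and $0\le t\le r$, the paths
$t\mapsto\bigl(\phi_G^{-t}\phi_g^t(z),s,p\bigr)$ are trajectories of the
Hamiltonian
\[
H_t=g\circ\phi_G^t-G=(g-G)\circ\phi_G^t ,
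\]
regarded as a function on $M\times\R^2$. It is defined everywhere since the
flow of $G$ is complete, and $|H_t|\le\eps$. These paths fill a compact set.
Multiply $H_t$ by a compactly supported function with values in $[0,1]$ that
equals $1$ near this set, and apply Theorem \ref{T:LM} with $T=r$. We find
that one of the paths ends in $W$. In other words, there are points $(z,s,p)$
and $(z',s,p)$ of $W$ with
\[
\phi_g^r(z)=\phi_G^r(z')=:w .
\]
By \eqref{e:W}, the trajectory of $g$ from $z$ to $w$ lies in $K$, and
$|f(z)-f(z')|\le\alpha$. Integrating $\{f,g\}$ along this trajectory, and
$\{F,G\}$ along the trajectory of $G$ from $z'$ to $w$, we get
\[
r\min_K\{f,g\}\ \le\ f(w)-f(z)\ \le\ F(w)-F(z')+2\eps+\alpha
\ \le\ r\sup_M\{F,G\}+2\eps+\alpha .
\]
Divide by $r$ and let $\alpha\to2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Work in a Darboux chart with origin at $x$, and put $u=X_f(x)$, $v=X_g(x)$.
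Since $x$ is a maximum point, $dh_x=0$ and the quadratic form
\[
Q(s,t)=-\tfrac12\,d^2h_x(su+tv,\,su+tv)
\]
is non-negative. From $dh_x=0$ we also get $\{\{h,f\},f\}(x)=d^2h_x(u,u)$ and
$\{\{h,g\},g\}(x)=d^2h_x(v,v)$. Therefore
\begin{equation}\label{e:trace}
0\le Q(s,t)\le Q(s,t)+Q(-t,s)=\tfrac12\,\Phi(x)\,(s^2+t^2),
\end{equation}
and in particular $\Phi(x)\ge0$.

Fix $\lambda>0$. For small $\eps$, apply Proposition \ref{P:key} with
$r=\lambda\eps^{1/3}$, taking for $B$ the round ball of capacity $5\eps r$
about the origin. Its radius is $O(r^2)$. Near the origin we have
$\phi_g^t\phi_f^s(y)=y+su+tv+O(|y|^2+s^2+t^2)$, so every point of $K$ has the
form
\begin{equation}\label{e:K}
su+tv+O(r^2),\qquad |s|,|t|\le r,
\end{equation}
with a uniform error term. At such a point, Taylor's formula gives
$h=h(x)-Q(s,t)+O(r^3)$, and $Q(s,t)\le\Phi(x)r^2$ by \eqref{e:trace}. Hence
\[
\Ups(\eps)\ \le\ \frac{4\eps}{r}+\Phi(x)r^2+O(r^3)
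\ =\ \Bigl(\frac4\lambda+\Phi(x)\lambda^2\Bigr)\eps^{2/3}+O(\eps).
\]
So the upper limit in the theorem is at most $4/\lambda+\Phi(x)\lambda^2$ for
every $\lambda>0$. Take $\lambda=\Phi(x)^{-1/3}$, or let $\lambda\to\infty$
if $\Phi(x)=0$.
\end{proof}

The main theorem is now proved. We turn to the two complements.

\begin{proof}[Proof of Theorem \ref{T:higher}]
Repeat the previous proof with $r=\lambda\eps^{1/(2l+1)}$. The ball of
capacity $5\eps r$ has radius $O(r^{l+1})$, so \eqref{e:K} still holds. Thus
$h=h(x)-P(s,t)+O(r^{2l+1})$ on $K$, where $P\ge0$ is the homogeneous Taylor
term of degree $2l$ of $h(x)-h(su+tv)$.

Since the lower derivatives of $h$ vanish at $x$, only the principal part of
$\mathcal D^l$ contributes to $\mathcal D^lh(x)$. Hence
$\Delta^lP=(2l)!\,a$, where $\Delta=\partial_s^2+\partial_t^2$. The average
of $P$ over rotations is $\mu(s^2+t^2)^l$ for some $\mu\ge0$, and applying
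$\Delta^l$ gives $4^l(l!)^2\mu=(2l)!\,a$. So $a\ge0$ and $\mu\le a/2$. On the
unit circle $P=\sum_{|j|\le l}c_je^{2ij\theta}$, and $|c_j|\le c_0=\mu$
because $P\ge0$. It follows that $P\le(2l+1)a/2\le2^la$ on the circle, and by
homogeneity $P\le a(2r)^{2l}$ for $|s|,|t|\le r$. By Proposition
\ref{P:key}, the upper limit in the theorem is at most
$4/\lambda+a(2\lambda)^{2l}$. Take $2\lambda=a^{-1/(2l+1)}$, or let
$\lambda\to\infty$ if $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
If $\Phi(x)=0$, take $F=f$ and $G=g$. Otherwise we may assume that
$A:=-\{\{h,g\},g\}(x)\ge\Phi(x)/2>0$, since passing from $(f,g)$ to $(-g,f)$
changes neither $h$ nor $\Phi$. Put $k=h(x)-h$ and $\xi=\{k,g\}/A$, so that
$\xi(x)=0$ and $\{\xi,g\}(x)=1$. For $y$ near $x$ and small $|t|$, Taylor's
formula gives
\[
0\le k\bigl(\phi_g^t(y)\bigr)\le k(y)+A\xi(y)t+At^2 .
\]
Substituting $t=-\xi(y)/2$, we find an open neighborhood $V$ of $x$, with
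$\overline V\subset U$, on which
\[
k\ge\tfrac14A\xi^2\qquad\text{and}\qquad \tfrac23\le\{\xi,g\}\le2 .
\]
Choose a smooth $\chi:M\to[0,1]$, compactly supported in $U$ and equal to $1$
on $V$. Set
\[
\rho=(4\eps/A)^{1/3},\qquad F=f-\eps\chi\sin(\xi/\rho),\qquad G=g .
\]
Using $\cos\theta\ge1-\theta^2/2$, we obtain on $V$
\begin{align*}
h(x)-\{F,G\}&=k+\frac\eps\rho\,\{\xi,g\}\cos\frac\xi\rho
\ \ge\ \frac{A\xi^2}4+\{\xi,g\}\Bigl(\frac\eps\rho-\frac{A\xi^2}8\Bigr)\\
&\ge\ \frac{2\eps}{3\rho}\ \ge\ \frac13\,\Phi(x)^{1/3}\eps^{2/3}.
\end{align*}
On $U\setminus V$ the function $k$ is bounded below by a positive constant,
while $\{F,G\}-h=O(\eps^{2/3})$. So the required inequality holds there as
well when $\eps$ is small.
\end{proof}

\section{Completeness and Non-locality}

In the proof of Proposition \ref{P:key}, the points $z$, $z'$ and $w$ all lie
in $K$, but the trajectory of $G$ from $z'$ to $w$ may travel far from $K$.
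This is why the supremum of $\{F,G\}$ is taken over the whole of $M$, and why
we need Theorem \ref{T:LM} for arbitrary manifolds rather than for a Darboux
chart. Completeness of the flow of $G$ is used only to define $H_t$ and its
trajectories. Buhovsky's examples \cite[\S3]{B} show that in dimension
greater than $2$ one can neither drop completeness nor restrict the supremum
to a small neighborhood of $x$.

\end{document}
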